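\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\restriction}
\newcommand{\om}{\omega}
\newcommand{\rec}{\circledast}
\newcommand{\norrow}{\nrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}
\newcommand{\covSN}{\operatorname{cov}(\mathcal{SN})}
\newcommand{\bb}{\mathfrak b_{\omega_1}}
\newcommand{\dd}{\mathfrak d}
\renewcommand{\Pr}{\operatorname{Pr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
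\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\title{Criteria for strong colorings over all partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E02, 03E17, 03E35. Secondary: 03E04}
\keywords{Strong coloring, partition, nonmeager set, strong measure zero, Singular Cardinal Hypothesis}

\begin{document}

\begin{abstract}
Chen-Mertens, Kojman and Stepr\={a}ns derived from the Continuum Hypothesis that
\[\aleph_1\norrow_p[\aleph_1]^2_{\aleph_1}\]
and four stronger symbols hold over every countable partition $p$. We replace CH by conditions which are necessary as well as sufficient. If $2^{\aleph_0}<\bb$, each of the five symbols holds over all countable partitions exactly when $\nonM=\aleph_1$. If $\dd=\aleph_1$, each of the three square-bracket symbols does so exactly when the reals are a union of $\aleph_1$ sets of strong measure zero. In particular, all five fail over some partition in the Sacks model.

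No single condition characterizes all five symbols in ZFC, as they are consistently inequivalent. We also show that $\om_1\to_p(\om_1)^2_2$ is consistent with $\cofN=\aleph_1$.

For a singular strong limit $\lambda$ the cardinal arithmetic hypothesis is necessary outright:
\[\lambda^+\norrow_p[\lambda^+]^2_{\lambda^+}\]
holds for every partition $p$ into $\cf(\lambda)$ cells if and only if $2^\lambda=\lambda^+$.
\end{abstract}

\maketitle

\section{Introduction}

In 1987 Todor\v{c}evi\'c \cite{To} removed the Continuum Hypothesis from the proof of $\aleph_1\norrow[\aleph_1]^2_{\aleph_1}$. Chen-Mertens, Kojman and Stepr\={a}ns \cite{CKS} discovered that some hypothesis is needed again if the pairs are first divided into cells and all colors are required to appear in one cell. This paper is about which hypothesis that is.

\begin{definition}[\cite{CKS}]
Let $p:[\kappa]^2\to\theta$ be a partition and $f:[\kappa]^2\to\lambda$ a coloring. For $\zeta:\theta\to\lambda$ and $\alpha<\beta<\kappa$, say that $f$ \emph{hits $\zeta$ over $p$ at $(\alpha,\beta)$} if $f(\alpha,\beta)=\zeta(p(\alpha,\beta))$. The symbol
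\[\kappa\norrow_p[\kappa]^2_\lambda\]
says that there is an $f$ which, for every $A\in[\kappa]^\kappa$, hits every $\zeta$ over $p$ at some pair from $A$.
\end{definition}

Equivalently, for every such $A$ there is a cell in which $f\rest[A]^2$ takes all colors. A partition is \emph{countable} if $\theta=\om$. The main results of \cite{CKS} say that strong colorings on $\kappa$ can be made strong over any partition into $\theta$ cells when $\kappa^\theta=\kappa$. In particular, five symbols on $\aleph_1$ hold over all countable partitions under CH, and they are shown there to be independent of ZFC $+\ \neg$CH.

We improve these results in three ways.

First, on $\aleph_1$ we replace CH by exact criteria (Theorem~\ref{criteria}). If $2^{\aleph_0}$ is below the bounding number $\bb$ of ${}^{\om_1}\om_1$, the criterion is $\nonM=\aleph_1$. If $\dd=\aleph_1$, the criterion for the square-bracket symbols is $\covSN=\aleph_1$. Each of the two side hypotheses follows from CH.

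Second, we show that the natural unconditional statement, that one criterion governs all five symbols in ZFC, is false (Theorem~\ref{separation}). We also show that the failure with two colors obtained in \cite{CKS} is compatible with all the cardinals in Cicho\'n's diagram being $\aleph_1$ (Theorem~\ref{grigorieff}).

Third, at successors of singular strong limit cardinals we prove in ZFC the converse of the theorem of \cite{CKS} (Theorem~\ref{singular}).

We do not obtain a criterion on $\aleph_1$ when both side hypotheses fail, nor one for $\Pr_1$ and $\Pr_0$ from $\dd=\aleph_1$ alone.

\section{A brief history of strong colorings over partitions}

The basic transfer principle is \cite[Lemma~9]{CKS}: a strong coloring with $\lambda^\theta$ colors gives one with $\lambda$ colors over any partition into $\theta$ cells. It yields the theorem under CH \cite[Theorem~26]{CKS}. The same paper has strong colorings over countable partitions in the Cohen model. It also has a model in which some countable $p$ satisfies $\om_1\to_p(\om_1)^2_2$, and models of a weaker positive relation in which the uniformity of measure, or of category, is $\aleph_1$.

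The subject was developed by Kojman, Rinot and Stepr\={a}ns in three papers. In \cite{KRS1} they derive positive relations from Martin's Axiom and from its generalizations to successors of regular cardinals. In \cite{KRS2} they prove that, over a fixed partition of $[\om_1]^2$, countably many colors can be increased to $\aleph_1$ colors and $\Pr_1$ can be improved to $\Pr_0$.

The closest earlier work is \cite{KRS3}. Building on Miller \cite{Mi} and Guzm\'an \cite{Gu}, it shows that $\nonM=\aleph_1$ is equivalent to the validity of a very strong symbol, number (6) below, over all partitions which are \emph{$\ell_\infty$-coherent}. This means that $\{p(\alpha,\beta)-p(\alpha,\beta'):\alpha<\beta\}$ is finite whenever $\beta<\beta'$. Over arbitrary countable partitions, (6) is obtained there under CH and in Cohen extensions. The same paper shows that the coherence assumption cannot simply be dropped: a positive relation over some countable partition is compatible with a strongly Luzin set and a coherent Souslin tree.

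Theorem~\ref{criteria}(a) removes the coherence assumption whenever $2^{\aleph_0}<\bb$. As far as we know, all earlier models of a positive relation over a countable partition of $[\om_1]^2$ satisfy $\dd>\aleph_1$.

\section{The symbols and two necessary conditions}

For sets of ordinals, $a<b$ means that every member of $a$ is below every member of $b$, and $a(i)$ is the $i$th member of $a$. We write $A\rec B=\{(\alpha,\beta)\in A\times B:\alpha<\beta\}$. The first five symbols below are those of \cite{CKS}. The sixth is from \cite{KRS2,KRS3}.

\begin{definition}\label{symbols}
Let $p:[\om_1]^2\to\om$. Each of the following asserts that there is a coloring $f:[\om_1]^2\to\om_1$ with the stated property. Hits are over $p$, and $\zeta,\zeta_{i,j}$ range over functions from $\om$ to $\om_1$.
\begin{enumerate}
\item $\aleph_1\norrow_p[\aleph_1]^2_{\aleph_1}$: for uncountable $A$, every $\zeta$ is hit in $[A]^2$.
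\item $\aleph_1\norrow_p[\aleph_1\rec\aleph_1]^2_{\aleph_1}$: for uncountable $A,B$, every $\zeta$ is hit in $A\rec B$.
\item $\aleph_1\norrow_p[\aleph_0\rec\aleph_1/1\rec\aleph_1]^2_{\aleph_1}$: for infinite $A$ and uncountable $B$ there is $\alpha\in A$ such that every $\zeta$ is hit in $\{\alpha\}\rec B$.
\item $\Pr_1(\aleph_1,\aleph_1,\aleph_1,\aleph_0)_p$: for $0<k<\om$, an uncountable pairwise disjoint $\mathcal A\su[\om_1]^k$ and every $\zeta$, there are $a<b$ in $\mathcal A$ such that $\zeta$ is hit at all pairs in $a\times b$.
\item $\Pr_0(\aleph_1,\aleph_1,\aleph_1,\aleph_0)_p$: for such $\mathcal A$ and every matrix $(\zeta_{i,j})_{i,j<k}$, there are $a<b$ in $\mathcal A$ such that each $\zeta_{i,j}$ is hit at $(a(i),b(j))$.
\item $\Pr_0(\aleph_1,\aleph_0\rec\aleph_1/1\rec\aleph_1,\aleph_1,\aleph_0)_p$: for $0<k,l<\om$, an infinite pairwise disjoint $\mathcal A\su[\om_1]^k$ and an uncountable pairwise disjoint $\mathcal B\su[\om_1]^l$, there is $a\in\mathcal A$ such that for every matrix $(\zeta_{i,j})_{i<k,j<l}$ there is $b\in\mathcal B$ with $a<b$ for which each $\zeta_{i,j}$ is hit at $(a(i),b(j))$.
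\end{enumerate}
A symbol holds over a sequence $\ov p$ of partitions if one coloring witnesses it over every member of $\ov p$.
\end{definition}

We have $(6)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ and $(6)\Rightarrow(5)\Rightarrow(4)\Rightarrow(2)$, with the same coloring. For the last implication see \cite[Fact~8]{CKS}.

The cardinal $\bb$ is the least size of a family in ${}^{\om_1}\om_1$ with no upper bound modulo countable sets. It is at least $\aleph_2$. We use Bartoszy\'nski's theorem \cite[Section~2.4]{BJ} that $\nonM$ is the least size of a family in ${}^\om\om$ such that every function agrees infinitely often with some member of the family.

A set $X\su{}^\om2$ has \emph{strong measure zero} if for every sequence of integers $\langle\ell_m:m<\om\rangle$ there are $s_m\in{}^{\ell_m}2$ such that every $x\in X$ extends some $s_m$. The least number of such sets which cover ${}^\om 2$ is $\covSN$. A space is \emph{Rothberger} if from every sequence of open covers one can choose one member of each cover so that the chosen sets cover the space. In both definitions, by splitting $\om$ into infinitely many infinite sets, we may ask that every point be covered infinitely often.

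The next lemma extracts a covering property of the reals from the weakest symbol.

\begin{lemma}\label{guess}
Let $h_\beta\in{}^\om\om$ be strictly increasing for $\om\le\beta<\om_1$. If $(1)$ holds over all countable partitions, then there are sequences $s_\beta(n)\in{}^{h_\beta(n)}\om$ such that for every $x\in{}^\om\om$, for all but countably many $\beta$, $x$ extends $s_\beta(n)$ for some $n$.
\end{lemma}

\begin{proof}
For infinite $\beta$ fix a bijection $e_\beta:\beta\to\om$ and put $p(\alpha,\beta)=h_\beta(e_\beta(\alpha))$. Put $p(\alpha,\beta)=0$ for finite $\beta$. Let $f$ witness (1) over $p$, and fix an injective coding of ${}^{<\om}\om$ by integers. If $f(\alpha,\beta)$ codes a sequence of length $p(\alpha,\beta)$, let $s_\beta(e_\beta(\alpha))$ be that sequence. Otherwise let it be any sequence of that length.

Given $x$, let $\zeta(i)$ be the code of $x\rest i$, and let $B$ be the set of infinite $\beta$ such that $x$ extends no $s_\beta(n)$. If $B$ were uncountable, $f$ would hit $\zeta$ at some $\alpha<\beta$ from $B$. Then $s_\beta(e_\beta(\alpha))=x\rest p(\alpha,\beta)$, contrary to $\beta\in B$.
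\end{proof}

\begin{theorem}\label{necessary}
Suppose that $(1)$ holds over all countable partitions. Then $\nonM=\aleph_1$. If also $\dd=\aleph_1$, then $\covSN=\aleph_1$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{guess} with $h_\beta(n)=n+1$, and let $t_\beta(n)$ be the last entry of $s_\beta(n)$. Suppose some $x$ is eventually different from every $t_\beta$. There are $n^*$ and an uncountable $B$ such that $t_\beta\rest n^*$ is the same for all $\beta\in B$, and $x(n)\ne t_\beta(n)$ for $\beta\in B$ and $n\ge n^*$. Changing $x$ below $n^*$ gives a function which differs everywhere from every $t_\beta$ with $\beta\in B$. This contradicts the lemma, so $\nonM=\aleph_1$.

If $\dd=\aleph_1$, choose the $h_\beta$ so that every member of ${}^\om\om$ is everywhere below uncountably many of them. By the lemma, the sets
\[X_\gamma=\{x\in{}^\om2:(\forall\beta\ge\gamma)(\exists n)\ s_\beta(n)\su x\}\qquad(\om\le\gamma<\om_1)\]
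cover ${}^\om2$. Given $\langle\ell_n:n<\om\rangle$, take $\beta\ge\gamma$ with $h_\beta(n)\ge\ell_n$ for all $n$. Every member of $X_\gamma$ extends some $s_\beta(n)\rest\ell_n$. So $X_\gamma$ has strong measure zero.
\end{proof}

\begin{remark}
Theorem~28 and Corollary~29 of the arXiv version of \cite{CKS} assert $(5)$ over all countable partitions after any finite support iteration of $\sigma$-linked posets of length $\om_2$. They cannot hold as stated, because iterated Hechler forcing makes $\nonM>\aleph_1$. We do not use them. Corollary~\ref{iterations} gives their conclusion for lengths of cofinality $\om_1$.
\end{remark}

\section{Valid symbols over partitions}

\subsection{Building a coloring column by column}

The $\beta$th \emph{column} of a coloring $f$ is the function $f(\cdot,\beta)$. Each column will follow countably many guesses at once. To keep the guesses from conflicting, each guess offers many disjoint options. This device goes back to Bartoszy\'nski's theorem and is also used in \cite{Mi,Gu,KRS3}.

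\begin{definition}
For $\om\le\beta<\om_1$, let $S_\beta$ be the countable discrete space of all finite sets of finite partial functions from $\beta$ to $\beta$. An \emph{$m$-menu} is a member of $S_\beta$ which consists of $m^3+1$ functions whose domains are nonempty, pairwise disjoint and of size at most $m$.

A function $g:\beta\to\beta$ \emph{obeys} $y\in{}^\om S_\beta$ if, for all but finitely many $m$ such that $y(m)$ is an $m$-menu, $g$ extends a member of $y(m)$.
\end{definition}

\begin{lemma}\label{column}
For every countable $Y\su{}^\om S_\beta$ there is $g:\beta\to\beta$ which obeys all members of $Y$.
\end{lemma}

\begin{proof}
We may assume $Y=\{y_t:t<\om\}$. At stage $m$ consider each $t<m$ in turn. If $y_t(m)$ is an $m$-menu, choose a member of it whose domain is disjoint from the domains of all functions chosen so far. At most $m^2$ functions have been chosen, each of size at most $m$, so this is possible. Let $g$ extend all the chosen functions.
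\end{proof}

Fix a sequence $\ov p=\langle p_\delta:\delta<\om_1\rangle$ of countable partitions of $[\om_1]^2$.

\begin{definition}
Let $\om\le\gamma<\om_1$, $\delta<\om_1$ and $0<k<\om$. A \emph{request} $r$ with parameters $(\gamma,\delta,k)$ consists of pairwise disjoint sets $a_n\in[\gamma]^k$ for $n<\om$, and functions $\zeta_{n,i,j}:\om\to\gamma$ for $i<k$ and $n,j<\om$.

For a coloring $f$ and a finite $b\su\om_1\sm\gamma$, let $G(r,b)$ be the set of all $n$ such that $f$ hits $\zeta_{n,i,j}$ over $p_\delta$ at $(a_n(i),b(j))$ for all $i<k$ and $j<|b|$.
\end{definition}

The requests with given parameters form a nonempty closed subspace $Z(\gamma,\delta,k)$ of a countable product of countable discrete spaces. So $Z(\gamma,\delta,k)$ is a continuous image of ${}^\om\om$. There are $2^{\aleph_0}$ requests in all. The set $G(r,b)$ depends only on the columns of $f$ indexed by $b$, and $G(r,\emptyset)=\om$.

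\begin{fact}\label{reduction}
Suppose that for every request $r$ there is $\eps<\om_1$ such that $G(r,b)\ne\emptyset$ for all finite $b\su\om_1\sm\eps$. Then $f$ witnesses $(6)$ over $\ov p$. If this is assumed only for singletons $b$, then $f$ witnesses $(3)$ over $\ov p$.
\end{fact}

\begin{proof}
Suppose $\mathcal A,\mathcal B$ are a counterexample to (6) over $p_\delta$. Choose distinct $a_n\in\mathcal A$, and for each $n$ a matrix $(\zeta_{n,i,j})_{i<k,j<l}$ which no $b\in\mathcal B$ realizes with $a_n$. Let $\zeta_{n,i,j}$ be the zero function for $j\ge l$. For large enough $\gamma$ this is a request $r$. Some $b\in\mathcal B$ lies above $\gamma$ and $\eps$, and any $n\in G(r,b)$ gives a contradiction. Symbol (3) is the case $k=l=1$.
\end{proof}

Suppose now that $r\in Z(\gamma,\delta,k)$, that $\gamma\le\beta$, and that $b\su[\gamma,\beta)$ is finite with $G(r,b)$ infinite. Let $s_n$ be the function on $a_n$ given by
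\[s_n(a_n(i))=\zeta_{n,i,|b|}\bigl(p_\delta(a_n(i),\beta)\bigr).\]
Define $Q_{b,\beta}(r)\in{}^\om S_\beta$ by
\[Q_{b,\beta}(r)(m)=\{s_n: n\text{ is among the first $m^3+1$ members of }G(r,b)\sm m\}.\]
This is an $m$-menu for every $m\ge k$. The statement $n\in G(r,b)$ is a clopen condition on $r$, and $s_n$ is locally constant in $r$. Hence $Q_{b,\beta}$ is continuous on the subspace of $Z(\gamma,\delta,k)$ where $G(r,b)$ is infinite.

\begin{fact}\label{step}
If the column $f(\cdot,\beta)$ obeys some $y$ which agrees infinitely often with $Q_{b,\beta}(r)$, then $G(r,b\cup\{\beta\})$ is infinite.
\end{fact}

\begin{proof}
For infinitely many $m$ the column extends $s_n$ for some $n\in G(r,b)\sm m$. Every such $n$ belongs to $G(r,b\cup\{\beta\})$.
\end{proof}

\subsection{Symbols on $\aleph_1$ from consequences of CH}

\begin{theorem}\label{sufficient}
Let $\ov p$ be an $\om_1$-sequence of countable partitions of $[\om_1]^2$.
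\begin{enumerate}
\item[(a)] If $\nonM=\aleph_1$ and $2^{\aleph_0}<\bb$, then $(1)$--$(6)$ hold over $\ov p$.
\item[(b)] If ${}^\om\om$ is a union of $\aleph_1$ Rothberger subspaces, then $(1)$--$(6)$ hold over $\ov p$.
\item[(c)] If $\dd=\covSN=\aleph_1$, then $(1)$--$(3)$ hold over $\ov p$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we verify the hypothesis of Fact~\ref{reduction}. Columns with a finite index are identically $0$.

(a) For each infinite $\beta$ fix $\{y^\beta_\eta:\eta<\om_1\}\su{}^\om S_\beta$ such that every member of ${}^\om S_\beta$ agrees infinitely often with some $y^\beta_\eta$. For $\xi<\om_1$ use Lemma~\ref{column} to fix $g_{\beta,\xi}:\beta\to\beta$ which obeys $y^\beta_\eta$ for all $\eta<\xi$. The $\beta$th column will be $g_{\beta,H(\beta)}$ for a fast enough function $H$.

Let $r\in Z(\gamma,\delta,k)$ and $\nu<\om_1$. Consider all triples $(\beta,b,u)$ in which $\gamma\le\beta\le\nu$, the set $b\su[\gamma,\beta)$ is finite, and $u:b\to\nu+1$. For each triple compute $G(r,b)$ using $g_{\beta',u(\beta')}$ as the $\beta'$th column for $\beta'\in b$. If the result is infinite, compute also $Q_{b,\beta}(r)$. There are only countably many triples. So there is $h_r(\nu)<\om_1$ such that each $Q_{b,\beta}(r)$ obtained in this way agrees infinitely often with $y^\beta_\eta$ for some $\eta<h_r(\nu)$.

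Since $2^{\aleph_0}<\bb$, one function $h:\om_1\to\om_1$ eventually dominates all the $h_r$. Define by recursion
\[\nu_\beta=\sup\bigl(\{\beta\}\cup\{H(\beta'):\beta'<\beta\}\bigr),\qquad H(\beta)=h(\nu_\beta),\]
and let $f(\cdot,\beta)=g_{\beta,H(\beta)}$ for infinite $\beta$.

Given $r$, choose $\eps\ge\gamma$ such that $h_r(\nu)\le h(\nu)$ for all $\nu\ge\eps$. We show by induction on $|b|$ that $G(r,b)$ is infinite for finite $b\su\om_1\sm\eps$. Suppose this holds for $b$, and let $\beta\ge\eps$ be above $b$. The triple $(\beta,b,H\rest b)$ was considered in the definition of $h_r(\nu_\beta)$, and $h_r(\nu_\beta)\le H(\beta)$. So Fact~\ref{step} applies to $b\cup\{\beta\}$.

(b) Continuous images of Rothberger spaces are Rothberger. So the set of all requests is a union $\bigcup_{\xi<\om_1}R_\xi$, where $R_\xi$ is a Rothberger subspace of some $Z(\gamma_\xi,\delta_\xi,k_\xi)$. Put $\eps_\xi=\max\{\xi,\gamma_\xi\}$. We define the columns by recursion, so that $G(r,b)$ is infinite whenever $r\in R_\xi$ and $b\su\om_1\sm\eps_\xi$ is finite.

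At stage $\beta$ there are countably many pairs $(\xi,b)$ with $\eps_\xi\le\beta$ and $b\su[\eps_\xi,\beta)$ finite. For each pair, the induction hypothesis says that $Q_{b,\beta}$ is defined on all of $R_\xi$. Since it is continuous, for each $m$ the sets
\[\{r\in R_\xi:Q_{b,\beta}(r)(m)=s\}\qquad(s\in S_\beta)\]
form an open cover of $R_\xi$. The Rothberger property gives $y_{\xi,b}\in{}^\om S_\beta$ which agrees infinitely often with $Q_{b,\beta}(r)$ for every $r\in R_\xi$. Let the $\beta$th column obey all the $y_{\xi,b}$. Fact~\ref{step} preserves the induction hypothesis.

(c) As $\dd=\aleph_1$, each $Z(\gamma,\delta,k)$ is a union of $\aleph_1$ nonempty compact sets, and each of these is a continuous image of ${}^\om2$. As $\covSN=\aleph_1$, the set of all requests is therefore a union $\bigcup_{\xi<\om_1}\pi_\xi[X_\xi]$, where $X_\xi\su{}^\om2$ has strong measure zero and $\pi_\xi:{}^\om2\to Z(\gamma_\xi,\delta_\xi,k_\xi)$ is continuous. Put $\eps_\xi=\max\{\xi,\gamma_\xi\}$.

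Suppose $\eps_\xi\le\beta$. The map $Q_{\emptyset,\beta}\circ\pi_\xi$ is continuous on the whole compact space ${}^\om2$. So for each $m$ there is $\ell_m$ such that $Q_{\emptyset,\beta}(\pi_\xi(x))(m)$ depends only on $x\rest\ell_m$. Choose $\sigma_m\in{}^{\ell_m}2$ so that every $x\in X_\xi$ extends infinitely many $\sigma_m$, and let $y_\xi(m)$ be the value determined by $\sigma_m$. Let the $\beta$th column obey $y_\xi$ for all $\xi$ with $\eps_\xi\le\beta$. By Fact~\ref{step}, $G(r,\{\beta\})$ is infinite whenever $r\in\pi_\xi[X_\xi]$ and $\beta\ge\eps_\xi$.
\end{proof}

Theorems~\ref{necessary} and~\ref{sufficient} together give the criteria.

\begin{theorem}\label{criteria}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose $2^{\aleph_0}<\bb$. Then each of $(1)$--$(6)$ holds over all countable partitions if and only if $\nonM=\aleph_1$.
\item[(b)] Suppose $\dd=\aleph_1$. Then each of $(1)$--$(3)$ holds over all countable partitions if and only if $\covSN=\aleph_1$.
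\end{enumerate}
Both equivalences remain true for $\om_1$-sequences of countable partitions.
\end{theorem}

All three hypotheses of Theorem~\ref{sufficient} follow from CH, and none implies it. For (a), add $\aleph_2$ Cohen reals to a model of CH and $\bb=\aleph_3$ (see \cite{CS}); ccc forcing does not decrease $\bb$. For (b) and (c), use the next corollary with an $\om_1$-iteration of Hechler forcing over a model with large continuum. The corollary also covers the results on Cohen extensions in \cite{CKS,KRS3}.

\begin{corollary}\label{iterations}
After a finite support iteration of nontrivial ccc posets whose length has cofinality $\om_1$, the space ${}^\om\om$ is a union of $\aleph_1$ Rothberger subspaces. So $(1)$--$(6)$ hold there over all $\om_1$-sequences of countable partitions.
\end{corollary}

\begin{proof}
The final ${}^\om\om$ is the union of the reals of $\aleph_1$ intermediate models. It is well known that each of these sets is Rothberger. Indeed, a sequence of covers of it by basic open sets is coded by a real, so it belongs to a later intermediate model. A Cohen real over that model makes the required selection.
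\end{proof}

\subsection{Successors of singular cardinals}

For a singular $\lambda$, recall that $\pp(\lambda)$ is the supremum of the cofinalities of $\prod\mathfrak a/D$. Here $\mathfrak a$ is an unbounded set of $\cf(\lambda)$ regular cardinals below $\lambda$, and $D$ is an ultrafilter on $\mathfrak a$ containing no bounded set. The first part of the next proof is standard pcf theory, for which we refer to \cite{AM}.

\begin{theorem}\label{pp}
Let $\lambda$ be singular, $\theta=\cf(\lambda)$ and $\pp(\lambda)>\lambda^+$. Then there is $p:[\lambda^+]^2\to\theta$ with the following property. For every $f:[\lambda^+]^2\to\lambda^+$ there are $B\in[\lambda^+]^{\lambda^+}$ and $\zeta:\theta\to\lambda$ such that
\[f(\alpha,\beta)\ne\zeta(p(\alpha,\beta))\quad\text{for all $\beta\in B$ and all $\alpha<\beta$.}\]
In particular, $\lambda^+\norrow_p[\lambda^+]^2_\lambda$ and $\lambda^+\norrow_p[\lambda^+]^2_{\lambda^+}$ fail.
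\end{theorem}

\begin{proof}
Fix $\mathfrak a$ and $D$ with $\cf(\prod\mathfrak a/D)>\lambda^+$ and $\min\mathfrak a>\theta$. Let $J_{<\mu}$ be the ideal of those $\mathfrak e\su\mathfrak a$ with $\max\pcf(\mathfrak e)<\mu$. By the pcf theorem, $\prod\mathfrak a/J_{<\lambda^{++}}$ is $\lambda^{++}$-directed, and $J_{<\lambda^{++}}$ is generated over $J_{<\lambda^+}$ by one set. That set is not in $D$, so its complement $\mathfrak a'$ in $\mathfrak a$ is unbounded in $\lambda$. Members of $J_{<\lambda^+}$ are bounded in $\lambda$, since $\max\pcf(\mathfrak e)$ is a regular cardinal which is at least $\sup\mathfrak e$. It follows that any $\lambda^+$ functions in $\prod\mathfrak a'$ have an upper bound modulo bounded sets.

Let $\langle\mu_j:j<\theta\rangle$ be increasing and cofinal in $\lambda$. Fix injections $e_\beta:\beta\to\lambda$, and let $p(\alpha,\beta)$ be the least $j$ with $e_\beta(\alpha)<\mu_j$. Given $f$, define for $\beta<\lambda^+$ and $\tau\in\mathfrak a'$
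\[g_\beta(\tau)=\sup\{f(\alpha,\beta)+1:\alpha<\beta,\ \mu_{p(\alpha,\beta)}<\tau,\ f(\alpha,\beta)<\tau\}.\]
As $\tau$ is regular and above $\theta$, we have $\sup\{\mu_j:\mu_j<\tau\}<\tau$. So fewer than $\tau$ ordinals $\alpha$ contribute, and $g_\beta\in\prod\mathfrak a'$.

Let $h\in\prod\mathfrak a'$ bound all the $g_\beta$ modulo bounded sets. There are $\nu<\lambda$ and $B\in[\lambda^+]^{\lambda^+}$ such that $g_\beta(\tau)\le h(\tau)$ for all $\beta\in B$ and $\tau\in\mathfrak a'\sm\nu$. For $j<\theta$ choose $\tau_j\in\mathfrak a'$ above $\nu$ and $\mu_j$, and put $\zeta(j)=h(\tau_j)$. If $\alpha<\beta\in B$, $p(\alpha,\beta)=j$ and $f(\alpha,\beta)=\zeta(j)$, then $g_\beta(\tau_j)\ge h(\tau_j)+1$, which is impossible.
\end{proof}

We need a theorem of Shelah: \emph{if $\lambda$ is a singular strong limit cardinal and $2^\lambda>\lambda^+$, then $\pp(\lambda)>\lambda^+$.} For uncountable cofinality one has $\pp(\lambda)=2^\lambda$ \cite[Chapter~VIII, \S1]{Sh}. For countable cofinality, $\pp(\lambda)<2^\lambda$ is possible only if there are uncountably many fixed points of the aleph function between $\lambda$ and $\pp(\lambda)$ \cite[Chapter~IX, 5.9]{Sh}.

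\begin{theorem}\label{singular}
For a singular strong limit cardinal $\lambda$ the following are equivalent.
\begin{enumerate}
\item[(a)] $2^\lambda=\lambda^+$.
\item[(b)] $\lambda^+\norrow_p[\lambda^+]^2_{\lambda^+}$ for every $p:[\lambda^+]^2\to\cf(\lambda)$.
\item[(c)] For every $\lambda^+$-sequence $\ov p$ of partitions of $[\lambda^+]^2$ into $\lambda$ cells,
\[\lambda^+\norrow_{\ov p}[\lambda\rec\lambda^+/1\rec\lambda^+]^2_{\lambda^+}\quad\text{and}\quad\Pr_0(\lambda^+,\lambda^+,\lambda^+,\aleph_0)_{\ov p}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
That (a) implies (c) is due to \cite{CKS}: the two symbols hold without partitions by the classical results recalled in Section~2 there, and Lemma~9 there applies since $(\lambda^+)^\lambda=\lambda^+$. Clearly (c) implies (b). If (a) fails then $\pp(\lambda)>\lambda^+$, so (b) fails by Theorem~\ref{pp}.
\end{proof}

\begin{corollary}\label{alephomega}
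Suppose $2^{\aleph_0}<\aleph_\om$. Then $\aleph_{\om+1}\norrow_p[\aleph_{\om+1}]^2_{\aleph_{\om+1}}$ holds for all countable partitions $p$ if and only if $(\aleph_{\om+1})^{\aleph_0}=\aleph_{\om+1}$.
\end{corollary}

\begin{proof}
The symbol without $p$ is a theorem of ZFC (see \cite{Ei}), so the equality suffices by \cite[Lemma~9]{CKS}. If the equality fails, then $\pp(\aleph_\om)=(\aleph_\om)^{\aleph_0}>\aleph_{\om+1}$ by Shelah's computation (see \cite{AM}), and Theorem~\ref{pp} applies.
\end{proof}

Thus the hypothesis $\kappa^\theta=\kappa$ of \cite{CKS} cannot be weakened to $2^\theta<\kappa$, granted large cardinals. In Magidor's model \cite{Ma} the GCH holds below $\aleph_\om$ and $2^{\aleph_\om}=\aleph_{\om+2}$. There $\aleph_{\om+1}$ carries a strong coloring, but none which is strong over the countable partition of Theorem~\ref{pp}.

\section{Independence results on $\aleph_1$}

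In the Sacks model $\cofN=\aleph_1$ and $\covSN=\aleph_2$. The second equality is due to Cardona, Mej\'ia and Rivera-Madrid \cite{CMR}. So Theorem~\ref{necessary} gives:

\begin{corollary}
In the Sacks model there is a countable partition over which all of $(1)$--$(6)$ fail.
\end{corollary}

A different model gives a much stronger failure. The symbol $\om_1\to_p(\om_1)^2_n$ says that for every $c:[\om_1]^2\to n$ there are an uncountable $A$ and $\zeta:\om\to n$ such that $c=\zeta\circ p$ on $[A]^2$. Applying it to $c=\min\{f,1\}$ shows that it refutes (1).

\begin{theorem}\label{grigorieff}
It is consistent that $\cofN=\aleph_1$ and there is $p:[\om_1]^2\to\om$ such that $\om_1\to_p(\om_1)^2_n$ for all finite $n\ge2$.
\end{theorem}

As in \cite{CKS} and \cite{ShSt}, the partition is fixed in a ground model of CH. The iterands are versions of Grigorieff's forcing \cite{Gr}, all defined from one ultrafilter of the ground model.

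\begin{proof}
Let $V$ satisfy CH, and let $U\in V$ be a selective ultrafilter on $\om$. By CH there is $p\in V$ such that for every infinite $\gamma<\om_1$ and every $g:\gamma\to\om$ in $V$, some $\beta\ge\gamma$ satisfies $p(\alpha,\beta)=g(\alpha)$ for all $\alpha<\gamma$.

Let $W$ be a proper ${}^\om\om$-bounding forcing extension of $V$. In $W$, let $\mathbb G_n$ consist of the partial functions from $\om$ to $n$ whose domain is disjoint from some member of $U$, ordered by extension. We do not need $U$ to generate an ultrafilter in $W$.

\begin{claim}\label{sacks}
In $W$, the poset $\mathbb G_n$ is proper and has the Sacks property.
\end{claim}

\begin{proof}
Let $M$ be a countable elementary submodel containing $\mathbb G_n$ and a condition $t$. Let $\tau_m\in M$, for $m<\om$, be names for ordinals. It suffices to find $t^*\le t$ which, for each $m$, forces $\tau_m$ into a subset of $M$ of size at most $n^m$.

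We define \emph{admissible} finite sets $\sigma\su\om$, and for them conditions $t_\sigma\in M$ with domain disjoint from $\sigma$. The empty set is admissible, and $t_\emptyset\le t$ decides $\tau_0$. If $\sigma$ is admissible, $k$ is above $\sigma$ and $k\notin\dom t_\sigma$, then $\sigma'=\sigma\cup\{k\}$ is admissible. Choose $t_{\sigma'}\le t_\sigma$ so that $t_{\sigma'}\cup v$ decides $\tau_{|\sigma'|}$ for every $v:\sigma'\to n$. To do so, treat the finitely many $v$ in turn: adjoin $v$, extend to decide the name, and erase the coordinates in $\sigma'$.

Countably many members of $U$ witness that the $t_\sigma$ are conditions. By properness they lie in a countable subset of $U$ belonging to $V$. So some $Y\in U$ is almost disjoint from every $\dom t_\sigma$. Choose $h(k)>k$ so that $Y\sm h(k)$ is disjoint from $\dom t_\sigma$ for every admissible $\sigma\su k+1$. By increasing $h$ we may assume that $h\in V$. By selectivity there is $K=\{k_0<k_1<\cdots\}\in U$ with $K\su Y\sm h(0)$ and $k_{m+1}\ge h(k_m)$ for all $m$.

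By induction, each $\sigma_m=\{k_i:i<m\}$ is admissible. The domain of $t^*=\bigcup_mt_{\sigma_m}$ is disjoint from $K$, so $t^*$ is a condition. The $n^m$ conditions $t^*\cup v$, for $v:\sigma_m\to n$, are predense below $t^*$. Each forces $\tau_m$ to equal a specific member of $M$.
\end{proof}

\begin{claim}\label{homogenize}
Let $\zeta:\om\to n$ be $\mathbb G_n$-generic over $W$. For every $c:[\om_1]^2\to n$ in $W$ there is in $W[\zeta]$ an uncountable $A$ such that $c=\zeta\circ p$ on $[A]^2$.
\end{claim}

\begin{proof}
Fix an infinite $\gamma<\om_1$ and a condition $t$. Let $Y\in U$ be disjoint from $\dom t$. In $V$, split $Y$ into $Y_0\in U$ and an infinite $Y_1$, and take an injection $g:\gamma\to Y_1$. Choose $\beta\ge\gamma$ with $p(\cdot,\beta)\rest\gamma=g$. Then
\[t\cup\{(g(\alpha),c(\alpha,\beta)):\alpha<\gamma\}\]
is a condition, since its domain is disjoint from $Y_0$. It forces $c(\alpha,\beta)=\zeta(p(\alpha,\beta))$ for all $\alpha<\gamma$.

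By density, every infinite $\gamma<\om_1$ has such a $\beta$ in $W[\zeta]$. Construct $A$ by recursion, applying this each time to a $\gamma$ above the ordinals already chosen.
\end{proof}

Iterate the posets $\mathbb G_n$ with countable support for $\om_2$ steps, using each $n\ge 2$ cofinally often. Countable support iterations preserve properness together with the Sacks property \cite[Chapter~6]{BJ}, and the Sacks property implies ${}^\om\om$-bounding. So, by induction, Claims~\ref{sacks} and~\ref{homogenize} apply at every stage, and the final model satisfies $\cofN=\aleph_1$.

The iterands are proper and of size continuum, and $V$ satisfies CH. So the iteration is $\aleph_2$-cc, and every coloring $c:[\om_1]^2\to n$ appears at an intermediate stage \cite{Ab}. Claim~\ref{homogenize} at a later stage provides the required set.
\end{proof}

Under either side hypothesis of Theorem~\ref{criteria}, symbols (1), (2) and (3) are equivalent when asserted for all countable partitions. We now show that this is not a theorem of ZFC. The use of determined conditions and elementary submodels follows \cite[Section~5]{CKS} and \cite[Section~4]{KRS3}.

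\begin{theorem}\label{separation}
It is consistent that both of the following hold.
\begin{enumerate}
\item[(a)] $\Pr_0(\aleph_1,\aleph_1,\aleph_1,\aleph_0)_{\ov p}$ holds for every $\om_1$-sequence $\ov p$ of countable partitions.
\item[(b)] There is a countable partition $p$ such that for every $f:[\om_1]^2\to\om$ there are an infinite $X\su\om$, an uncountable $B\su\om_1\sm\om$ and $\zeta:\om\to\om$ with $f=\zeta\circ p$ on $X\times B$.
\end{enumerate}
So $(1)$, $(2)$, $(4)$ and $(5)$ can hold over all countable partitions while $(3)$ and $(6)$ fail over some countable partition.
\end{theorem}

\begin{proof}
The last sentence follows by applying (b) to $\min\{f,1\}$. Assume $2^{\aleph_1}=\aleph_2$. We define a finite support iteration $\langle\mathbb P_\xi,\dot{\mathbb Q}_\xi:\xi<\om_2\rangle$.

The poset $\mathbb Q_0$ consists of the finite partial functions from $\om\times(\om_1\sm\om)$ to $\om$. Let $p$ be the generic function, extended by $0$ to all other pairs.

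For even $\xi>0$, the poset $\mathbb Q_\xi$ consists of the finite partial functions $g$ from $[\om_1]^2$ to $\om_1$ with $g(\alpha,\beta)<\beta$. Like $\mathbb Q_0$, it is a finite support product of countable posets.

For odd $\xi$ we are given a $\mathbb P_\xi$-name for a coloring $f_\xi:[\om_1]^2\to\om$. A condition in $\mathbb Q_\xi$ is a quadruple $(m,X,t,F)$ such that:
\begin{itemize}
\item $X\su m<\om$, and $F\su\om_1\sm\om$ is finite;
\item $t$ is a finite partial function from $\om$ to $\om$;
\item for $n\in X$ and $\beta\in F$, the value $t(p(n,\beta))$ is defined and equals $f_\xi(n,\beta)$.
\end{itemize}
A condition $(m',X',t',F')$ extends it if $m'\ge m$, $X'\cap m=X$, $t'\supseteq t$ and $F'\supseteq F$. Conditions with the same $(m,X,t)$ are compatible, by taking the union of their last entries. So the iteration is ccc. By bookkeeping, every coloring $f:[\om_1]^2\to\om$ of the final model is some $f_\xi$.

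Given $(m,X,t,F)$, the genericity of $p$ over the ground model provides $n\ge m$ such that the values $p(n,\beta)$, for $\beta\in F$, are distinct and outside $\dom t$. It also provides arbitrarily large $\beta$ such that the values $p(n,\beta)$, for $n\in X$, are distinct and outside $\dom t$. After extending $t$, such an $n$ can be added to $X$, or such a $\beta$ to $F$. This proves (b).

Call $q\in\mathbb P_{\om_2}$ \emph{determined} if $0\in\dom q$ and every $q(\xi)$ is the canonical name of a finite function or of a quadruple. By the usual induction, determined conditions are dense. They are ordered coordinatewise. A determined $q$ is \emph{neat} if, at each odd $\xi\in\dom q$, the first entry of $q(\xi)$ exceeds every $n$ with $(n,\beta)\in\dom q(0)$ for some $\beta$. Increasing the first entries extends any determined condition to a neat one.

Let $M$ be a countable elementary submodel of a large $H(\chi)$ which contains the iteration. A \emph{copy} of a determined $q$ is a determined $\bar q\in M$ such that every $\xi\in\dom q\cap M$ belongs to $\dom\bar q$ and satisfies:
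\begin{itemize}
\item if $\xi$ is even (including $\xi=0$), then $q(\xi)\cap M\su\bar q(\xi)$;
\item if $\xi$ is odd and $q(\xi)=(m,X,t,F)$, then $\bar q(\xi)=(m,X,t,\bar F)$ with $F\cap M\su\bar F$.
\end{itemize}
These requirements involve only finitely many members of $M$, and $q$ satisfies them. So copies exist by elementarity. They can be chosen to share with $q$ any given property with parameters in $M$.

At an even coordinate, if an argument of $q(\xi)$ lies in $M$ then so does its value. Hence $q(\xi)$ is compatible with every condition in $M$ which extends $q(\xi)\cap M$. It follows, by induction on the coordinates, that $q$ and a copy $\bar q$ have a common determined extension $q\vee\bar q$. It is obtained by taking unions at the even common coordinates and unions of the last entries at the odd ones.

\begin{claim}\label{amalgam}
If $q$ is neat, $\bar q$ is a copy of $q$, and $q'\in M$ is a determined extension of $\bar q$, then $q$ and $q'$ are compatible.
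\end{claim}

\begin{proof}
The common coordinates of $q$ and $q'$ are the members of $\dom q\cap M$. For an odd one write $q(\xi)=(m_\xi,X_\xi,t_\xi,F_\xi)$ and $q'(\xi)=(m'_\xi,X'_\xi,t'_\xi,F'_\xi)$, and let
\[E_\xi=(X'_\xi\sm X_\xi)\times(F_\xi\sm M).\]
If $(n,\beta)\in E_\xi$, then $n\ge m_\xi$, so $(n,\beta)\notin\dom q(0)$ by neatness. Also $(n,\beta)\notin\dom q'(0)$, since $\beta\notin M$. Extend $q(0)\cup q'(0)$ to $u\in\mathbb Q_0$ by giving the pairs in $\bigcup_\xi E_\xi$ distinct values outside $\bigcup_\xi\dom t'_\xi$.

Starting from $u$, we build a common extension along the finite set $\dom q\cup\dom q'$ in increasing order. Suppose $w\in\mathbb P_\xi$ extends $u$, $q\rest\xi$ and $q'\rest\xi$. If $\xi$ lies in only one of the two domains, append the corresponding coordinate. If $\xi$ is even and lies in both, append $q(\xi)\cup q'(\xi)$.

If $\xi$ is odd and lies in both, first extend $w$ in $\mathbb P_\xi$ to decide $f_\xi$ on $E_\xi$. Then append $(m'_\xi,X'_\xi,t'',F_\xi\cup F'_\xi)$, where
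\[t''=t'_\xi\cup\{(u(n,\beta),f_\xi(n,\beta)):(n,\beta)\in E_\xi\}.\]
By the choice of $u$, this $t''$ is a function. Since $F_\xi\cap M\su F'_\xi$, every pair in $X'_\xi\times(F_\xi\cup F'_\xi)$ lies in $X'_\xi\times F'_\xi$, in $X_\xi\times F_\xi$, or in $E_\xi$. So the quadruple is forced to be a condition, and it extends both $q(\xi)$ and $q'(\xi)$.
\end{proof}

We turn to (a). Every $\ov p=\langle p_\delta:\delta<\om_1\rangle$ in the final model has a $\mathbb P_\eta$-name for some even $\eta>0$. We show that the coloring $c$ added by $\mathbb Q_\eta$ witnesses (5) over $\ov p$.

Fix $\delta$ and $k$. Suppose $q_0$ forces that $\dot{\mathcal A}\su[\om_1]^k$ is uncountable and pairwise disjoint, and that $\dot\zeta_{i,j}:\om\to\om_1$ for $i,j<k$. Let $M$ contain all these objects and $\eta$. Choose a determined $q\le q_0$ with $\eta\in\dom q$ which forces $b\in\dot{\mathcal A}$ for some $b$ disjoint from $M$.

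Let $\eps\in M\cap\om_1$ be above all ordinals of $M$ which occur in $q(\eta)$. Since $b$ lies above $\eps$, elementarity gives a copy $\bar q$ of $q$ and a set $a\in M$ above $\eps$ such that $\bar q$ forces $a\in\dot{\mathcal A}$. Then $a<b$, and $a\times b$ is disjoint from the domain of $q(\eta)\cup\bar q(\eta)$.

Extend $q\vee\bar q$ below the coordinate $\eta$ so as to decide all the values $p_\delta(a(i),b(j))=n_{i,j}$, and then make the result neat. Call this condition $q_1$. Its coordinate $\eta$ is still $q(\eta)\cup\bar q(\eta)$. Take a copy $\bar q_1\le q_0$ of $q_1$, and a determined $q'\le\bar q_1$ in $M$ which decides all the values $\dot\zeta_{i,j}(n_{i,j})=v_{i,j}$. These values lie in $M\cap\om_1$, so they are below $\min b$.

Obtain $q_2$ from $q_1$ by assigning, at the coordinate $\eta$, the value $v_{i,j}$ to $(a(i),b(j))$ for all $i,j<k$. None of the new entries lies in $M$. So $\bar q_1$ is also a copy of the neat condition $q_2$, and by Claim~\ref{amalgam} the conditions $q_2$ and $q'$ have a common extension. It forces $a,b\in\dot{\mathcal A}$ and
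\[c(a(i),b(j))=v_{i,j}=\dot\zeta_{i,j}\bigl(p_\delta(a(i),b(j))\bigr)\qquad(i,j<k),\]
as required.
\end{proof}

\section{Concluding remarks and open questions}

When $2^{\aleph_0}\le\aleph_2$, Theorem~\ref{criteria} characterizes the square-bracket symbols in every case except $\dd=2^{\aleph_0}=\bb=\aleph_2$. The model of Theorem~\ref{separation} belongs to that case, and in it those symbols are not equivalent. Neither assumption of Theorem~\ref{sufficient}(a) can be omitted. The first is necessary by Theorem~\ref{necessary}, and Theorem~\ref{grigorieff} shows that without the second even $\cofN=\aleph_1$ does not suffice.

The proof of Theorem~\ref{sufficient}(c) treats one column at a time, because $Q_{b,\beta}$ need not be defined on a whole compact space when $b\ne\emptyset$.

\begin{question}
Does $\dd=\covSN=\aleph_1$ imply $\Pr_1(\aleph_1,\aleph_1,\aleph_1,\aleph_0)_p$ for all countable $p$?
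\end{question}

\begin{question}
If $(1)$ holds over all countable partitions, does $(2)$? Does $(4)$?
\end{question}

The proof of Theorem~\ref{pp} splits each column into $\cf(\lambda)$ pieces of size less than $\lambda$. This cannot be done on $\lambda^{++}$.

\begin{question}
Suppose $2^{\aleph_0}<\aleph_\om$ and $(\aleph_\om)^{\aleph_0}>\aleph_{\om+2}$. Must $\aleph_{\om+2}\norrow_p[\aleph_{\om+2}]^2_{\aleph_{\om+2}}$ fail for some countable $p$?
\end{question}

\end{document}
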